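\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFi}{\mathsf{ZF}_{-\mathsf{inf}}}
\newcommand{\AS}{\mathsf{AS}^{+}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Lab}{\mathsf{Lab}}
\newcommand{\Con}{\mathsf{Con}}

\title{How to reverse Tennenbaum's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peano arithmetic $\PA$ can be rewritten in a finite signature in which it has exactly one computable model up to isomorphism, and this model is non-standard. In fact any model with an arithmetical presentation can be made the only computable one. More generally, we prove that a class of models of $\PA$ is the class of computable models of some definitionally equivalent theory if and only if it can be listed arithmetically. The same classification holds for $\ZF$ and its extensions.
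\end{abstract}

\maketitle

\section{Introduction}

By Tennenbaum's theorem \cite{tennenbaum}, Peano arithmetic $\PA$ has exactly one computable model up to isomorphism, namely the standard one. The theorem has been extended to weak fragments of arithmetic and to other operations (see \cite{wilmers,schmerl}). It is also the basis of the philosophical proposal that computability is what singles out the intended model of arithmetic (see \cite{halbach} and the criticism in \cite{button}).

Pakhomov \cite{pakhomov} discovered that the theorem depends on the signature. He found a theory that is definitionally equivalent to $\PA$, in the sense of de Bouv\`ere \cite{debouvere}, and has a computable non-standard model. He obtained a similar result for $\ZF$. Both questions posed in his paper have since been answered. Maia \cite{maia} showed that for each $n$ the computable non-standard model can be made to satisfy all true $\Pi_n$-sentences. Lutz and Walsh \cite{lutzwalsh} constructed a consistent c.e.\ theory that has no computable model in any definitionally equivalent form.

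The constructions of Pakhomov and Maia enlarge the class of computable models, and the standard model stays in it. They leave open which classes of models of $\PA$ can occur as the class of computable models. In particular, they are compatible with a signature-independent form of Tennenbaum's theorem, saying that the standard model is the only one that can be the \emph{unique} computable model. There is a structural reason to expect such a statement. The standard model is characterized by a simple infinitary sentence, whereas Montalb\'an and Rossegger \cite{montalban} proved that no non-standard model is characterized by an infinitary sentence of finite rank.

We show that this statement is false, and we determine all the possible classes. In any definitionally equivalent signature the computable models yield a uniformly arithmetical list of structures. We prove that this is the only restriction (Theorem \ref{classification}). Thus every arithmetical model of $\PA$ is the unique computable model in a suitable signature (Corollary \ref{unique_PA}). For example, there is a signature in which the standard model has no computable copy and the only computable model of $\PA$ satisfies $\lnot\Con(\PA)$. The classification also applies to set theory, and it gives theories definitionally equivalent to $\ZFC$ with exactly one computable model (Corollary \ref{unique_ZF}).

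The proof has two parts. The first (Section \ref{generic}) replaces membership by a generic predicate, while keeping a chosen definable structure visible. It builds on Pakhomov's method of recycling wrongly guessed elements and on Maia's iteration of that method. The second part (Sections \ref{finite} and \ref{prescribing}) is the main contribution. It defines a structure whose computable copies are forced to build the ambient model through prescribed finite stages. Controlling an opponent's structure by temporary labels is a known technique from the study of computable categoricity \cite{dkllmt,turetsky}, and our diagonalization is reminiscent of Millar's constructions of decidable theories \cite{millar}. The new difficulty is that the whole construction must be first-order definable in a given non-standard model. Such a model may be wrong about which computations halt, and by overspill it also contains non-standard stages of the construction.

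\section{Preliminaries}

We consider first-order theories with equality in finite signatures. Theories are identified with their sets of theorems and need not be c.e. We write $\N$ for the set of true natural numbers. A structure is \emph{$Z$-computable} if its domain is a $Z$-computable subset of $\N$ and its relations and functions are $Z$-computable. It is \emph{arithmetical} if it is $0^{(m)}$-computable for some $m$. A \emph{copy} of a structure is any structure isomorphic to it.

\begin{definition}
A \emph{definitional extension} of a theory $T$ is obtained by adding new symbols together with explicit definitions of them. (For a function symbol, $T$ has to prove that the defining formula describes a function.) Two theories in disjoint signatures are \emph{definitionally equivalent} if they have a common definitional extension. A \emph{reformulation} of $T$ is a theory $T'$ together with a fixed common definitional extension of $T$ and $T'$.
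\end{definition}

A model $B$ of $T$ expands uniquely to a model of the common extension. We denote by $B^{T'}$ the reduct of this expansion to the signature of $T'$. The map $B\mapsto B^{T'}$ is a bijection between the models of $T$ and the models of $T'$, and it preserves domains and isomorphisms. Reformulations can be composed. Our object of study is the class
$$\Comp(T')=\{B\models T\mid B^{T'}\text{ has a computable copy}\}.$$

\begin{definition}
A family $(A_j)_{j\in J}$ of structures with domain $\N$ is \emph{arithmetical} if, for some $m$, the set $J\subseteq\N$ is $0^{(m)}$-computable and the structures $A_j$ are uniformly $0^{(m)}$-computable. The class of models of $T$ \emph{listed} by the family consists of all models of $T$ that are isomorphic to some $A_j$. Classes of this form are called \emph{arithmetically listable}.
\end{definition}

We allow $J$ to be empty, and we do not require every $A_j$ to be a model of $T$.

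\begin{lemma}\label{invariance}
Let $T'$ be a reformulation of $T$. A class $K$ of models of $T$ is arithmetically listable if and only if $\{B^{T'}\mid B\in K\}$ is.
\end{lemma}
\begin{proof}
By symmetry it is enough to prove one direction. Let $(A_j)_{j\in J}$ list $K$. A single sentence $\delta$ says about a structure $A$ that the definitions of the symbols of $T'$ determine a structure $A'$, and that the definitions of the symbols of $T$, evaluated in $A'$, give back $A$. Every model of $T$ satisfies $\delta$. If $A\models\delta$, then $A\models T$ if and only if $A'\models T'$. Hence the structures $A_j'$, for those $j\in J$ with $A_j\models\delta$, form an arithmetical family that lists the required class.
\end{proof}

\begin{definition}
The theory $\ZFi$ is $\ZF$ without the axiom of infinity. Its finitely axiomatized subtheory $\AS$ consists of extensionality, regularity, the existence of the empty set, and the existence of $x\cup\{y\}$ for all $x,y$.
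\end{definition}

In a model of $\AS$ any finitely many elements form a set, and hence there are no finite $\in$-cycles. We use Kuratowski pairs $(x,y)=\{\{x\},\{x,y\}\}$ and von Neumann numerals. Kaye and Wong \cite{kayewong} proved that $\PA$ is definitionally equivalent to the extension of $\ZFi$ by the negation of infinity and the axiom that every set is contained in a transitive set. This allows us to work with set theories until Section \ref{conclusions}.

In a model $B$ of $\ZFi$ the finite ordinals form a definable model $\omega^B$ of $\PA$, with induction for all formulas of $B$. We identify its standard part with $\N$. Algorithms are formalized in $\omega^B$ as usual. If an algorithm really halts on a standard input, then it halts in $B$ with the same output. We will not need any algorithm to be provably total. We fix the iterated Cantor coding $\langle a,b,c\rangle$ of triples of numbers, which satisfies $\langle a,b,c\rangle\ge\max(a,b,c)$.

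\section{Generic alternatives for the membership predicate}\label{generic}

This section reduces our problem to the construction of one definable structure (Lemma \ref{transfer}).

\begin{definition}
Let $0\le i\le k$, and let $P$ be a non-empty set of \emph{colours}. An \emph{$(i,k)$-tower over $P$} is a set $M$ with a map $\pi\colon M\to P$ and relations $R_l\subseteq M^{l+2}$, for $i\le l\le k$, such that
$$R_l(\vec x)\to\lnot R_{l+1}(\vec x,z)\qquad\text{for }i\le l<k.$$
Embeddings of towers preserve the colours, the relations and their negations. If $P$ has one element, we call the tower \emph{uncoloured} and omit $\pi$.

A tower $Y$ extending $X$ is a \emph{neutral} extension if $R_i^Y=R_i^X$. A tower $M$ is \emph{rich} if, for every finite substructure $X\subseteq M$, every neutral extension of $X$ by one element embeds into $M$ over $X$.
\end{definition}

The empty substructure is allowed here. By adding elements one at a time, we see that the embedding property of a rich tower holds for all finite neutral extensions. For $i<k$ we write $M^-$ for the $(i+1,k)$-tower obtained by forgetting $R_i$.

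\begin{lemma}\label{reduct}
Let $M$ be a rich $(i,k)$-tower with $i<k$. Then $M^-$ is rich, and $M\models\forall\vec x\,(R_i(\vec x)\leftrightarrow\forall z\,\lnot R_{i+1}(\vec x,z))$.
\end{lemma}
\begin{proof}
Let $X\subseteq M$ be finite. A neutral extension of $X^-$ has no new tuples in $R_{i+1}$, so adding the relation $R_i^X$ turns it into a neutral extension of $X$. Hence $M^-$ is rich.

In the equivalence, the implication from left to right holds in every tower. If $R_i(\vec x)$ fails, extend the substructure on the entries of $\vec x$ by an element $v$, put $(\vec x,v)$ into $R_{i+1}$, and add no other tuples. This is a neutral extension, so richness provides $z$ with $R_{i+1}(\vec x,z)$.
\end{proof}

The next lemma is a version with colours of the jump inversion of Pakhomov \cite{pakhomov} and Maia \cite{maia}.

\begin{lemma}\label{inversion}
Let $P\subseteq\N$ be computable, and let $M$ be a $0^{(k)}$-computable rich $(0,k)$-tower over $P$ with domain $\N$. Then there is a $0^{(k)}$-computable colour-preserving isomorphism between $(M;\pi,R_k)$ and a computable structure with domain $\N$. Indices for the structure and the isomorphism can be computed from an index for $M$.
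\end{lemma}
\begin{proof}
We prove the following uniformly. If $i<k$ and $M$ is a $Z'$-computable rich $(i,k)$-tower over $P$ with domain $\N$, then $M^-$ is $Z'$-computably isomorphic to a $Z$-computable tower $N$ with domain $\N$. By Lemma \ref{reduct}, this can be applied $k$ times.

The limit lemma gives uniformly $Z$-computable structures $M_s$ on $\N$, coloured by $P$, that converge pointwise to $M$. They need not be towers. During the construction we keep a finite $(i,k)$-tower on an initial segment of $\N$, called the \emph{current tower}, and a list of pairs $(c_0,a_0),\ldots,(c_{n-1},a_{n-1})$. The $c_u$ are distinct elements of the current tower, the $a_u$ are distinct numbers, and every tuple in $R_i$ consists of listed elements $c_u$. A list is \emph{$s$-correct} if $c_u\mapsto a_u$ embeds the substructure on its elements $c_u$ into $M_s$. We start with the empty tower and the empty list. At stage $s$ we do the following.
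\begin{enumerate}
\item Cut the list to its longest $s$-correct initial part, and let $n$ be the length of this part. Delete from $R_i$ all tuples that contain an unlisted element. Add one new element of some fixed colour that occurs in no relation.
\item If $n$ is even, let $a$ be the least number different from $a_0,\ldots,a_{n-1}$. Provided that the restriction of $M_s$ to $\{a_0,\ldots,a_{n-1},a\}$ is a tower, add a new element $c$ and append $(c,a)$ to the list. Define the colour of $c$, and the relations on the tuples of listed elements that contain $c$, so that the list is $s$-correct. No other tuple containing $c$ enters any relation.
\item If $n$ is odd, let $c$ be the least unlisted element. Append $(c,a)$ for the least $a\le s$ that makes the list $s$-correct, if there is such an $a$.
\end{enumerate}
The current structure remains a tower. Indeed, in (2) a violation of the tower condition involves a tuple $(\vec x,z)\in R_{l+1}$. This tuple either avoids $c$ or consists of listed elements, and in both cases there is no violation. On old elements only $R_i$ is ever changed. So the reducts without $R_i$ form an increasing chain, and its union is a $Z$-computable tower $N$ with domain $\N$.

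We show by induction that every position of the list stabilizes. Suppose that from some stage on the first $n$ pairs are present and are never cut. The substructure $X$ on $c_0,\ldots,c_{n-1}$ then stays fixed, and $c_u\mapsto a_u$ embeds it into $M$. If the next position does not stabilize, then at arbitrarily large stages the list has length exactly $n$ after (1). Consider such stages.

If $n$ is even, the number $a$ is the same at all of them. Eventually $M_s$ agrees with $M$ on $\{a_0,\ldots,a_{n-1},a\}$ forever. After that a pair is appended and is never cut.

If $n$ is odd, the element $c$ is the same at all of them, and the substructure on $X\cup\{c\}$ is a fixed neutral extension of $X$. By richness there is a least $a$ such that $c\mapsto a$ extends the embedding of $X$ into $M$. Eventually $s\ge a$ and $M_s$ agrees with $M$ on $\{a_0,\ldots,a_{n-1}\}\cup\{0,\ldots,a\}$ forever. After that $(c,a)$ is appended and is never cut. In both cases we have a contradiction.

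The limit list is $Z'$-computable. The odd positions ensure that it is total on $N$, and the even positions ensure that it is onto $M$. Hence it is an isomorphism from $N$ onto $M^-$.
\end{proof}

We now define a tower in $\AS$. For a tuple $\vec x=(x_1,\ldots,x_r)$ and a set $v$, put
$$\vec x/v=\bigl(r,\{(u,x_u)\mid 1\le u\le r,\ x_u\ne v\}\bigr).$$
Say that $v$ \emph{records} $\vec x$ if $v$ is an entry of $\vec x$ and $v$ is a pair $(w,c)$ with $\vec x/v\in w$. Define formulas $\mathsf R_l$ by
\begin{align*}
\mathsf R_0(x,y)&\iff x\in y,\\
\mathsf R_{l+1}(\vec x,z)&\iff \lnot\mathsf R_l(\vec x)\text{ and some entry of $(\vec x,z)$ records $(\vec x,z)$}.
\end{align*}

\begin{lemma}\label{definable_tower}
Let $B\models\AS$. Let $\pi\colon B\to P$ be a map such that for each $p\in P$ there is $c\in B$ with $\pi((w,c))=p$ for all $w\in B$. Then $(B;\pi,\mathsf R_0,\ldots,\mathsf R_k)$ is a rich $(0,k)$-tower. If $B$ is $Z$-computable, then the relations $\mathsf R_l$ are uniformly $Z''$-computable.
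\end{lemma}
\begin{proof}
The tower condition holds by definition. Let $X\subseteq B$ be finite, and let $Y=X\cup\{y\}$ be a neutral extension. Choose $c$ for the colour of $y$ as in the hypothesis. Let $w\in B$ be the set whose elements are $(0,X)$ and the codes $\vec x/y$ of all tuples $\vec x\in R_1^Y\cup\dots\cup R_k^Y$ that contain $y$. These codes mention only numerals and elements of $X$. We claim that $y\mapsto v=(w,c)$ gives an embedding over $X$.

The colour of $v$ is correct. Both elements of $v$ contain $w$, so a finite $\in$-chain leads from each $x\in X$ to each element of $v$. As there are no $\in$-cycles, we have $x\ne v$, $x\notin v$, $v\notin x$ and $v\notin v$. Thus $R_0$ is preserved. Also no $x\in X$ records a tuple containing $v$, since this would give an $\in$-chain from $v$ to $x$.

Identify $y$ with $v$. A tuple containing $v$ is determined by its code. So a tuple $(\vec x,z)$ from $X\cup\{v\}$ that has length $l+3\le k+2$ and contains $v$ is recorded by one of its entries if and only if it lies in $R_{l+1}^Y$. In that case $\vec x\notin R_l^Y$, because $Y$ is a tower. By induction on $l$ it follows that $\mathsf R_l$ agrees with $R_l^Y$.

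For the last claim, $Z'$ finds the empty set and computes the operation $x\cup\{y\}$. Hence it computes pairs and codes. The oracle $Z''$ decides whether an element is a pair and finds its coordinates.
\end{proof}

\begin{definition}
For $B\models\AS$ we put $D_k(B)=(B;\mathsf R_k)$.
\end{definition}

By Lemmas \ref{reduct} and \ref{definable_tower}, a single formula defines $\in$ in $D_k(B)$ for all $B\models\AS$. In particular, every isomorphism $D_k(A)\to D_k(B)$ is an isomorphism $A\to B$.

\begin{definition}
A \emph{labelled structure} is a structure in a finite relational signature, together with a set of \emph{labels} $\lambda(x)\subseteq\N$ for each element $x$. Isomorphisms preserve the sets of labels. A labelled structure is \emph{computable} if the underlying structure is computable and the relation $\ell\in\lambda(x)$ is c.e.

A \emph{definable labelled structure} $G$ is given by parameter-free formulas of set theory that define a domain, finitely many relations on it, and a relation $\Lab(x,\ell)$ between the domain and $\omega$. In a model $B\models\ZFi$ it determines a labelled structure $G(B)$, where
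$$\lambda(x)=\{\ell\in\N\mid B\models\Lab(x,\ell)\}.$$
\end{definition}

It is essential that non-standard labels are discarded in $G(B)$.

\begin{lemma}\label{transfer}
Let $T\supseteq\ZFi$ be a theory in the signature $\{\in\}$, let $G$ be a definable labelled structure, and let $m\in\N$. There are a reformulation $T'$ of $T$ and a number $n$ such that the following holds for every $B\models T$.
\begin{enumerate}
\item If $B^{T'}$ is computable, then there is a $0^{(n)}$-computable isomorphism from $G(B)$ onto a computable labelled structure.
\item If $B$ is $0^{(m)}$-computable with domain $\N$, and there is a $0^{(m)}$-computable isomorphism from $G(B)$ onto a computable labelled structure, then $B^{T'}$ has a computable copy.
\end{enumerate}
\end{lemma}
\begin{proof}
First we code labels in a finite signature. For a labelled structure $C$, let $\widehat C$ be obtained as follows. Attach to each $x\in C$ one directed cycle of length $\ell+1$ for every $\ell\in\lambda(x)$, and countably infinitely many directed $\Z$-chains. Add one isolated point. The new symbols are a unary predicate for $C$, the edge relation, and the relation ``$y$ is attached to $x$''. If $C$ is computable, then $\widehat C$ has a computable presentation in which a cycle is added when its label is enumerated. Conversely, in a computable copy of $\widehat C$ the part corresponding to $C$ is a computable labelled structure, since we can search for cycles.

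Let $\widehat G$ be the result of this construction performed inside $\ZFi$. Its domain consists of
\begin{itemize}
\item the isolated point $\emptyset$ and the pairs $(0,x)$ with $x\in G$;
\item the tuples $(1,x,\ell,u)$ with $x\in G$, $\Lab(x,\ell)$ and $u\le\ell$;
\item the tuples $(2,x,u,z)$ with $x\in G$, $u\in\omega$ and $z$ an integer.
\end{itemize}
Viewed externally, a cycle of non-standard length is a union of $\Z$-chains, and so is each internal copy of the integers. Hence $\widehat G(B)\cong\widehat{G(B)}$ for countable $B$.

Suppose that $B$ and an isomorphism $f\colon G(B)\to C$ are as in (2). We lift $f$ to an isomorphism $\theta\colon\widehat G(B)\to\widehat C$. For each $x$ we match the finite cycles attached to $x$ and to $f(x)$ by their lengths, and we match the $\Z$-chains in the order of their least elements in $\N$. This takes a fixed finite number of jumps. So $\theta$ is $0^{(m')}$-computable for some $m'$ that depends only on $G$ and $m$.

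Put $\pi(v)=c$ if $v$ is a pair $(w,c)$ with $c\in\widehat G$, and $\pi(v)=\emptyset$ otherwise. This is a definable map from the universe onto $\widehat G$. Fix $k\ge\max(m',m+2)$ so large that $\pi$ is $0^{(k)}$-computable in all $0^{(m)}$-computable models. Extend $T$ by symbols for the following relations:
\begin{itemize}
\item $\mathsf R_k$;
\item $\pi(x)=\pi(y)$;
\item $H(\pi(x_1),\ldots,\pi(x_r))$, for each relation $H$ of $\widehat G$.
\end{itemize}
Let $T'$ consist of the theorems of this extension that use only the new symbols. Since one formula defines $\in$ from $\mathsf R_k$ in all models, $T'$ is a reformulation of $T$.

Suppose that $B^{T'}$ is computable. The least representatives of the classes of the relation $\pi(x)=\pi(y)$ form a computable copy of $\widehat G(B)$. It contains a computable labelled copy of $G(B)$. The isomorphism sends $x$ to the least $v$ with $\pi(v)=(0,x)$. Since $\pi$ is defined in $B^{T'}$ by a fixed formula, we get (1).

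Under the assumptions of (2), Lemma \ref{definable_tower} shows that $(B;\theta\circ\pi,\mathsf R_0,\ldots,\mathsf R_k)$ is a $0^{(k)}$-computable rich tower over the domain of $\widehat C$. Lemma \ref{inversion} gives a copy in which $\mathsf R_k$ and the colouring are computable. All other relations of $B^{T'}$ are pull-backs of computable relations on $\widehat C$ along the colouring. So they are computable in this copy too.
\end{proof}

\section{Finite approximations}\label{finite}

We will approximate copies of $D_k(B)$ by finite substructures. Here we choose the approximations so that their non-standard instances are all isomorphic.

Fix $k\ge1$. In this section a \emph{tower} is an uncoloured $(k-1,k)$-tower. We write $Q$ for $R_{k-1}$ and $S$ for $R_k$.

\begin{definition}
A tower $M$ is \emph{$n$-generic} if, for every $X\subseteq M$ with at most $n$ elements, every tower extending $X$ by one element embeds into $M$ over $X$. (The extension need not be neutral.) A tower is \emph{generic} if it is $n$-generic for all $n$. A finite structure $(Y;S)$ is \emph{$n$-good} if it has an expansion to an $n$-generic tower.
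\end{definition}

\begin{lemma}\label{approx}
\leavevmode
\begin{enumerate}
\item Every finite tower extends to a finite $n$-generic tower.
\item There is a computable generic tower $\Omega$ with domain $\N$. Every countable generic tower is isomorphic to $\Omega$, by an isomorphism uniformly computable from its atomic diagram.
\item The reduct $(\Omega;S)$ is not isomorphic to $D_k(B)$ for any $B\models\AS$.
\item If $M$ is a rich tower, then every finite subset of $M$ is contained in a finite set $Y\subseteq M$ such that $(Y;S)$ is $n$-good.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use the usual probabilistic argument for extension axioms \cite{fagin}. Add $N$ new points to a finite tower $X$. Toss independent fair coins for all tuples of length $k+1$ or $k+2$ that are not contained in $X$. Put such a tuple of length $k+1$ into $Q$ if its coin shows heads. Put such a tuple $(\vec x,z)$ of length $k+2$ into $S$ if its coin shows heads and $\vec x\notin Q$. The result is a tower extending $X$.

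Let $c=(n+1)^{k+1}+(n+1)^{k+2}$. Fix a set $F$ of at most $n$ points, and condition on the coins of the tuples from $F$. Then $F$ has at most $2^c$ one-element extensions up to isomorphism over $F$. A given extension is realized by each new point outside $F$ with probability at least $2^{-c}$, and these events are independent for different points. So the tower fails to be $n$-generic with probability at most
$$(|X|+N+1)^n\,2^c\,(1-2^{-c})^{N-n},$$
which is less than $1$ for large $N$.

(2) Using (1), search for a chain of finite towers whose $n$-th member is $n$-generic, and let $\Omega$ be its union. The rest is the back-and-forth argument.

(3) By back-and-forth, elements of $\Omega$ with the same atomic type are automorphic. So $(\Omega;S)$ has finitely many orbits of elements. In $D_k(B)$ every numeral is definable, so there are infinitely many orbits.

(4) Extend the given finite substructure $X\subseteq M$ to a finite $n$-generic tower. Delete from $Q$ all tuples not contained in $X$. This does not change $S$, and it produces a neutral extension of $X$. Embed this extension into $M$ over $X$, and let $Y$ be the image.
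\end{proof}

\section{Prescribing the computable models}\label{prescribing}

We can now prove the theorem from which all our results follow.

\begin{theorem}\label{main}
Let $T\supseteq\ZFi$ be a theory in the signature $\{\in\}$, and let $(A_j)_{j\in J}$ be an arithmetical family of structures in this signature. There is a reformulation $T'$ of $T$ such that $\Comp(T')$ is the class of models of $T$ listed by the family.

Moreover, there is $n$ such that every $B\models T$ for which $B^{T'}$ is computable is $0^{(n)}$-computably isomorphic to some $A_j$.
\end{theorem}

The plan is as follows. We define a labelled structure $G$ such that $G(B)$ contains many copies of $D_k(B)$, and also many finite pieces of the structures $D_k(A_j)$. A computable copy of $G(B)$ will be forced to build one of its copies of $D_k(B)$ by passing through these pieces one after another. This is possible only if $B$ is isomorphic to some $A_j$.

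\begin{proof}
\emph{Step 1: the finite pieces.} We discard the $A_j$ that are not models of $\AS$. The family remains arithmetical and lists the same class. After reindexing, $J$ is either empty or $\{1,2,\ldots\}$. Let the $A_j$ be uniformly $0^{(m)}$-computable. Put $k=m+2$ and $D=D_k$.

By Lemmas \ref{inversion} and \ref{definable_tower} there are uniformly computable structures $E_j=(\N;S)$, for $j\in J$, and $0^{(k)}$-computable isomorphisms $E_j\cong D(A_j)$. For $j\in\N\setminus J$, and in particular for $j=0$, put $E_j=(\Omega;S)$. Each $E_j$ is a reduct of a rich $(k-1,k)$-tower. Being $n$-good is decidable. So by Lemma \ref{approx}(4) we can compute from $j$ and $n$ finite substructures
$$U_{j,0}\subseteq U_{j,1}\subseteq\dots\subseteq E_j$$
such that $U_{j,n}$ is $n$-good and contains the number $n$.

We regard $U_{j,n}$ as a labelled structure, in which an element $a$ has the finite set of labels
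$$\Lambda(j,n,a)=\{\ell\mid\ell<n\}\cup\{\langle j,a,u\rangle\mid u\le n+1\}.$$
In $E_j$ and in $D(B)$ we give every element all labels. The sets $\Lambda(j,n,a)$ increase with $n$, and $E_j$ is the union of the $U_{j,n}$ as a labelled structure. Since $\langle j,a,n+1\rangle\ge n+1$, we have
\begin{equation}\label{rigid}
\Lambda(j,n,a)\subseteq\Lambda(j',n+1,a')\ \Longrightarrow\ j=j'\text{ and }a=a'.
\end{equation}

Let $X\subseteq\N$, and let $Y$ be a labelled structure in the signature $\{S\}$. The \emph{component} $[X,Y]$ consists of the \emph{body} $Y$ and a new element with the set of labels $X$, called the \emph{root}. A unary predicate marks the root, and a binary relation $O$ links the root to each element of the body. The structure $G$ will be a disjoint union of components.

\medskip
\emph{Step 2: the strategies.} We read the $e$-th c.e.\ set $W_e$ as a set of \emph{facts} about natural numbers, of the forms
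$$\text{``$x$ is a root''},\qquad O(x,y),\qquad S(\vec y),\qquad\lnot S(\vec y),\qquad\ell\in\lambda(y).$$
For every computable labelled structure in our signature there is $e$ such that $W_e$ is the set of all facts true in it. Let $W_{e,s}$ be the finite part of $W_e$ enumerated by stage $s$.

For each $e$ we describe a computable strategy that works in rounds. We suppress $e$ in the notation $t_n$ and $h_n$. Round $n$ starts at a stage $t_n$ with a binary string $h_n$ of length $n$. We put $t_0=0$. In round $n$ the strategy \emph{watches} the finitely many $x$ for which $W_{e,t_n}$ says that $x$ is a root with the label $\langle e,0,3\rangle$. At a stage $s>t_n$, a watched root $x$ is called
\begin{itemize}
\item \emph{dead}, if for some $u<n$ the set $W_{e,s}$ says that $x$ has the label $\langle e,t_u,1-h_n(u)\rangle$ or the label $\langle e,t_{u+1},2\rangle$;
\item \emph{committed to $i\in\{0,1\}$}, if $W_{e,s}$ says that $x$ has the label $\langle e,t_n,i\rangle$;
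\item \emph{exact}, if for some $j\le n$ there is a bijection from $U_{j,n}$ onto $\{y\mid O(x,y)\in W_{e,s}\}$ under which the facts of the last three forms that are true in $U_{j,n}$ correspond exactly to the facts of these forms in $W_{e,s}$ about the elements of the range.
\end{itemize}
The round ends at the first stage $s>t_n$ at which every watched root is dead, committed or exact. We then put $t_{n+1}=s$. If some watched root is committed at this stage, take the least such root $x$ and the least $i$ to which it is committed. In this case put $h_{n+1}=h_n{}^\frown(1-i)$, and say that $x$ is \emph{attacked} in round $n$. If no watched root is committed, put $h_{n+1}=h_n{}^\frown0$.

A round may last forever. Let $h^e$ be the union of the strings $h_n$. It is infinite if and only if all rounds end.

The \emph{track} $\Tr_e(\sigma)$ of a finite or infinite binary sequence $\sigma$ is the set of the following labels:
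\begin{itemize}
\item $\langle e,0,3\rangle$;
\item $\langle e,t_n,\sigma(n)\rangle$, whenever round $n$ starts and $\sigma$ properly extends $h_n$;
\item $\langle e,t_{n+1},2\rangle$, if $\sigma=h_n$ and round $n$ ends.
\end{itemize}
We need two properties of tracks.
\begin{enumerate}[label=\textnormal{(\textit{T}\arabic*)}]
\item\label{t1} An algorithm decides whether $\langle e,t,i\rangle\in\Tr_e(\sigma)$ from $e,t,i$ and the restriction of $\sigma$ to the positions $\le t$.
\item\label{t2} If $\sigma$ is infinite and $\sigma\ne h^e$, then $\Tr_e(\sigma)=\Tr_e(\tau^\frown0^\infty)$ for some finite $\tau$.
\end{enumerate}
For \ref{t1}, run the strategy up to stage $t$ and use $n\le t_n$. For \ref{t2}, note that there is a round $n$ that starts, such that either the round never ends or $\sigma$ does not extend $h_n$. Then only the first $n+1$ bits of $\sigma$ matter.

\medskip
\emph{Step 3: the definition of $G$.} We work in $\ZFi$. Call $(j,n)\in\omega^2$ \emph{admissible} if $j\le n$ and the algorithm for $U_{j,n}$ halts with an $n$-good finite structure as its output. We denote the output by $U_{j,n}$ and label it by $\Lambda$. We define $\Tr_e(\sigma)$ as the set of those $\langle e,t,i\rangle$ on which the algorithm from \ref{t1} halts with a positive answer. We define an infinite sequence $h^e_*$ by putting $h^e_*(n)=1$ if the algorithm for the $n$-th bit of $h^e$ halts with output $1$, and $h^e_*(n)=0$ otherwise.

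Let $G$ be the disjoint union of $\omega$ many copies of each of the following components, for all $e\in\omega$:
\begin{enumerate}[label=\textnormal{(\textit{G}\arabic*)}]
\item\label{g1} $[\Tr_e(\sigma),U_{j,n}]$, where $(j,n)$ is admissible and $\sigma$ has length $n$;
\item\label{g2} $[\Tr_e(\sigma^\frown0^\infty),D]$, where $\sigma$ is a finite binary string;
\item\label{g3} $[\Tr_e(h^e_*),D]$.
\end{enumerate}
Here $D$ is the universe with the relation $\mathsf R_k$ and with all labels on every element. Formally, each component has an index $\iota$ that records its kind, its parameters and the number of the copy. Its root is $(0,\iota)$, and the elements of its body are the tuples $(1,\iota,a)$.

\medskip
\emph{Step 4: the components of $G(B)$.} Let $B\models\ZFi$ be countable. Put $\mathcal E(B)=\{D(B)\}$ if $\omega^B$ is standard, and $\mathcal E(B)=\{D(B),E_0\}$ otherwise. We claim that, up to isomorphism, the components of $G(B)$ are exactly the following, and that each of them occurs infinitely often. All parameters in this list are standard, and all tracks are the true ones.
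\begin{enumerate}[label=\textnormal{(\textit{C}\arabic*)}]
\item\label{c1} $[\Tr_e(\sigma),U_{j,n}]$, where $j\le n$ and $\sigma$ has length $n$.
\item\label{c2} $[\Tr_e(\sigma^\frown0^\infty),Y]$, where $\sigma$ is finite and $Y\in\mathcal E(B)$.
\item\label{c3} $[\Tr_e(h^e),Y]$, where $h^e$ is infinite and $Y\in\mathcal E(B)$.
\item\label{c4} Only if $\omega^B$ is non-standard: $[\emptyset,Y]$, where $Y\in\mathcal E(B)$ or $Y=U_{j,n}$ with $j\le n$.
\end{enumerate}

We first look at the bodies. Every standard pair with $j\le n$ is admissible in $B$ and gives the true $U_{j,n}$. Let $(j,n)$ be admissible in $B$ with $n$ non-standard. Then $B$ has an $n$-generic expansion of its $U_{j,n}$. Externally this expansion is a countable generic tower, and all elements have all standard labels. By Lemma \ref{approx}(2) the body is isomorphic to $E_0$.

Next we look at the roots. If $e$ is non-standard, all labels of the root are non-standard, and we get \ref{c4}. Let $e$ be standard. By \ref{t1}, the standard labels in the internal track of $\sigma$ form the true track of the restriction of $\sigma$ to the standard positions. For \ref{g1} with standard $n$ this gives \ref{c1}. In all other cases the restriction is infinite and the body is isomorphic to a member of $\mathcal E(B)$, so \ref{t2} gives \ref{c2} or \ref{c3}.

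Conversely, \ref{c1} comes from \ref{g1}. The components \ref{c2} and \ref{c3} with $Y=D(B)$ come from \ref{g2} and \ref{g3}; here we use that an infinite $h^e$ agrees with $h^e_*$ at all standard positions. If $\omega^B$ is non-standard, then by overspill $(0,n)$ is admissible for some non-standard $n$. Applying \ref{g1} to this pair and to the first $n$ bits of $\sigma^\frown0^\infty$ or of $h^e_*$, we get \ref{c2} and \ref{c3} with $Y=E_0$. Non-standard values of $e$ give all of \ref{c4}. This proves the claim.

\medskip
\emph{Step 5: the listed models.} We show that there is $m_1\ge m$ with the following property. Whenever $A=A_j$ is a model of $T$, there is a $0^{(m_1)}$-computable isomorphism from $G(A)$ onto a computable labelled structure.

Put $I=\{j\}$ if $\omega^A$ is standard, and $I=\{0,j\}$ otherwise. In the list of Step 4 we may replace $\mathcal E(A)$ by $\{E_i\mid i\in I\}$. The components \ref{c1}, \ref{c2} and \ref{c4} can then be enumerated effectively.

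To obtain \ref{c3}, we grow a component for each $e\in\N$ and each $i\in I$. We wait until round $i$ of the $e$-th strategy starts. At the start of each round $n\ge i$, we extend the component to
$$\bigl[\{\langle e,0,3\rangle\}\cup\{\langle e,t_u,h_n(u)\rangle\mid u<n\},\ U_{i,n}\bigr].$$
If round $i$ never starts, nothing is built. If some round $n\ge i$ starts and never ends, the result is $[\Tr_e(h_n),U_{i,n}]$, which is of the form \ref{c1}. If all rounds end, the result is $[\Tr_e(h^e),E_i]$.

We build infinitely many copies of all these components simultaneously. Each new element receives the least unused number, and its relations to the earlier elements are decided at once. This gives a computable labelled structure $C$, and $C\cong G(A)$ by Step 4.

It remains to bound the complexity of an isomorphism. Give the name $(i,n)$ to $U_{i,n}$ and the name $(i,\infty)$ to $E_i$. For a component of $C$, the oracle $0''$ finds the name of its body from the construction, together with an isomorphism between the body and the named structure. For a component of $G(A)$ we proceed as follows.
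\begin{itemize}
\item A body $D(A)$ gets the name $(j,\infty)$, and we use the $0^{(k)}$-computable isomorphism from Step 1.
\item A body $U_{i,n}$ with standard $n$ gets the name $(i,n)$, and we identify the standard numbers of $A$ with the true ones.
\item A body $U_{i,n}$ with non-standard $n$ gets the name $(0,\infty)$. We find a generic expansion of it in $A$ and use Lemma \ref{approx}(2).
\end{itemize}
All this uses only the truth of finitely many fixed formulas in $A$ and the set of standard elements of $\omega^A$. So it is computable in a jump of $0$ whose level does not depend on $j$.

Call the pair consisting of the labels of the root and the name of the body the \emph{profile} of a component. The argument of Step 4 shows that the same profiles occur in $G(A)$ and in $C$, each infinitely often. Equality of profiles is decidable with a fixed number of further jumps. We match components with equal profiles by back-and-forth, and compose the isomorphisms of their bodies. This gives the required isomorphism and the bound $m_1$.

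\medskip
\emph{Step 6: the other models.} Let $B\models\ZFi$, and suppose that $G(B)$ has a computable labelled copy $C$. We show that $B\cong A_j$ for some $j\in J$. Choose $e$ such that $W_e$ is the set of all facts true in $C$, and consider the $e$-th strategy.

By Step 4, the component of each root $y\in C$ with the label $\langle e,0,3\rangle$ has one of the forms \ref{c1}--\ref{c3} for this $e$. Fix such a form for each $y$, and let $\sigma_y$ be the sequence in it. Thus $\lambda(y)=\Tr_e(\sigma_y)$. If $\sigma_y$ has finite length $n$, then the body of $y$ is isomorphic to $U_{j,n}$ for some $j\le n$.

We check that every round ends. Let $y$ be watched in round $n$.
\begin{itemize}
\item If $\sigma_y$ properly extends $h_n$, then $y$ is committed at all large stages.
\item If $\sigma_y=h_n$, then $y$ is exact at all large stages, because there are only finitely many true facts about its body.
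\item Otherwise, for some $u<n$, either $\sigma_y=h_u$ or $\sigma_y$ first differs from $h_n$ at position $u$. Then $y$ is dead at all large stages.
\end{itemize}
Only finitely many roots are watched, so the round ends. Hence $h^e$ is infinite.

Each root is attacked at most once. Indeed, if $y$ is attacked in round $n$, then $n$ is the first position at which $\sigma_y$ differs from $h^e$.

Let $x\in C$ be the root corresponding to a component \ref{g3} for this $e$. Its body is isomorphic to $D(B)$. Its set of labels is $\Tr_e(h^e)$, so it is never dead. Choose $n_0$ such that, in all rounds $n\ge n_0$, the root $x$ is watched and no root $y\le x$ is attacked. At the end of such a round $x$ is not committed, since otherwise some $y\le x$ would be attacked. Therefore $x$ is exact at stage $t_{n+1}$ for all $n\ge n_0$. Let
$$f_n\colon U_{j_n,n}\to\{y\mid O(x,y)\in W_{e,t_{n+1}}\}$$
be a bijection witnessing this.

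Facts are never removed from $W_e$. So $f_{n+1}^{-1}\circ f_n$ is defined on all of $U_{j_n,n}$, and for each $a\in U_{j_n,n}$ we have
$$\Lambda(j_n,n,a)\subseteq\Lambda\bigl(j_{n+1},n+1,f_{n+1}^{-1}(f_n(a))\bigr).$$
By (\ref{rigid}), $j_n=j_{n+1}$ and $f_n\subseteq f_{n+1}$. Let $j$ be the common value of the $j_n$, and let $f=\bigcup_{n\ge n_0}f_n$. The domain of $f$ is $E_j$, and its range is the whole body of $x$. It preserves $S$ and $\lnot S$, because all facts in $W_e$ are true in $C$. Thus $f$ is an isomorphism from $E_j$ onto the body of $x$. It is computable, since the $f_n$ can be found by a finite search.

We conclude that $D(B)\cong E_j$. By Lemma \ref{approx}(3) we have $j\in J$. Hence $D(B)\cong D(A_j)$, and so $B\cong A_j$.

\medskip
\emph{Step 7: the reformulation.} Let $T'$ be given by Lemma \ref{transfer} for $G$ and $m_1$. By Step 5 and Lemma \ref{transfer}(2), every listed model of $T$ is in $\Comp(T')$. By Lemma \ref{transfer}(1) and Step 6, every model in $\Comp(T')$ is listed.

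Finally, let $B^{T'}$ be computable. The isomorphism $B\to A_j$ found above is a composition of four maps: the definable map $a\mapsto(1,\iota,a)$, the isomorphism $G(B)\to C$ from Lemma \ref{transfer}(1), the computable map $f^{-1}$, and the isomorphism $E_j\to D(A_j)$. Each of them is computable in a jump of $0$ whose level does not depend on $B$. This proves the last assertion of the theorem.
\end{proof}

\section{Conclusions}\label{conclusions}

Theorem \ref{main} gives a complete description of the effect that a change of signature can have on the class of computable models.

\begin{theorem}\label{classification}
Let $T$ be an extension of $\PA$ in the arithmetical signature, or an extension of $\ZFi$ in the signature $\{\in\}$. For a class $K$ of models of $T$ the following are equivalent:
\begin{enumerate}
\item $K=\Comp(T')$ for some reformulation $T'$ of $T$;
\item $K$ is arithmetically listable.
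\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). The models of $T'$ are infinite, so each computable one has a computable copy with domain $\N$. The indices of computable structures with domain $\N$ in the signature of $T'$ form a $\Pi_2$ set. Hence the models of $T'$ that have computable copies form an arithmetically listable class. Lemma \ref{invariance} gives (2).

For extensions of $\ZFi$, the converse is Theorem \ref{main}. An extension of $\PA$ has a reformulation that extends $\ZFi$, by \cite{kayewong}. We transfer $K$ to it by Lemma \ref{invariance}, apply Theorem \ref{main}, and compose the two reformulations.
\end{proof}

A reformulation of a c.e.\ theory is again c.e., whatever the complexity of $K$. For families with one member we obtain the reversal of Tennenbaum's theorem.

\begin{corollary}\label{unique_PA}
For every arithmetical model $A$ of $\PA$ there is a c.e.\ theory definitionally equivalent to $\PA$ whose only computable model, up to isomorphism, is the one corresponding to $A$. In particular, this unique computable model can be chosen non-standard and satisfying any given consistent arithmetically axiomatized extension of $\PA$.
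\end{corollary}
\begin{proof}
The first claim is Theorem \ref{classification} for the class of copies of $A$. For the second, add to the given extension a constant $c$ and the axioms $c>n$ for all $n\in\N$. The Henkin construction yields an arithmetical model of the resulting theory.
\end{proof}

Conversely, by Theorem \ref{classification}, a model that is computable in some reformulation has an arithmetical copy. So Corollary \ref{unique_PA} applies to every model for which it could hold. In the usual signature, the sentences true in all computable models of $\PA$ form true arithmetic. In other signatures they can form any arithmetical completion of $\PA$. Pakhomov's theorem that a non-standard model of true arithmetic is not computable in any reformulation \cite{pakhomov} corresponds, under our classification, to Feferman's theorem that no such model is arithmetical \cite{feferman}.

\begin{corollary}
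For every cardinal $\kappa\le\aleph_0$ there is a c.e.\ theory definitionally equivalent to $\PA$ that has exactly $\kappa$ computable models up to isomorphism, all of them non-standard.
\end{corollary}
\begin{proof}
Put $P_0=\PA$ and $P_{j+1}=P_j+\Con(P_j)$. The theories $P_j+\lnot\Con(P_j)$ are consistent, uniformly c.e., pairwise incompatible, and false in the standard model. The Henkin construction gives uniformly $0'$-computable models $A_j$ of them. Apply Theorem \ref{classification} to $(A_j)_{j<\kappa}$.
\end{proof}

Applying Theorem \ref{classification} to a $0'$-computable model of set theory, we also get the following.

\begin{corollary}\label{unique_ZF}
Let $T$ be $\ZF$ or $\ZFC$, and let $\varphi$ be a sentence consistent with $T$. There is a c.e.\ theory definitionally equivalent to $T$ that has exactly one computable model up to isomorphism, and the corresponding model of $T$ satisfies $\varphi$.
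\end{corollary}

For example, if $\ZFC$ is consistent, then in one signature its unique computable model satisfies the continuum hypothesis, and in another signature its unique computable model refutes it.

In the usual signature, any two computable models of $\PA$ are computably isomorphic. By the last assertion of Theorem \ref{main}, any two computable models of the theory from Corollary \ref{unique_PA} are $0^{(n)}$-computably isomorphic, for a fixed $n$. We do not know whether $n$ can be lowered to $0$.

\begin{question}
Is there a reformulation of $\PA$ with a computable non-standard model all of whose computable copies are computably isomorphic?
\end{question}

Our proof uses overspill and the absence of $\in$-cycles, so it does not directly apply to all theories with a coding of finite sequences.

\begin{question}
Does Theorem \ref{classification} hold for every sequential theory in a finite signature?
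\end{question}

\end{document}
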